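\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemme}{Lemma}[section]
\newtheorem{prop}[lemme]{Proposition}
\newtheorem{coro}[lemme]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemme]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemme]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\SRB}{\mathrm{SRB}}
\newcommand{\dC}{\operatorname{d_C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
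\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Av}{\operatorname{Av}}

\title[Discretizations of expanding maps at all times]{Cramér distance and discretizations of circle expanding maps: cutoff time and long-term behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the $k$-th iterate of Lebesgue measure under a circle expanding map with the $k$-th iterate of the uniform measure under its discretization of order $N$. Guihéneuf and Monge found the asymptotics of the Cramér distance between these measures for fixed $k$. For a prevalent $C^r$ map, $1<r\le\infty$, we prove that this asymptotics holds up to time $(1-\ep)\log N/\chi$ and fails after time $(1+\ep)\log N/\chi$, where $\chi$ is the Lyapunov exponent of the measure of maximal entropy.

We also prove that the distance tends to $0$ uniformly over all times $k$, along a set of orders $N$ which has density one and contains all large powers of $2$. For these maps and orders, this answers questions of Lanford and of Guihéneuf and Monge.
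\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivations}

A computer asked to iterate a chaotic map iterates a map of a finite set instead. The statistics it produces usually look right, and Lanford \cite{Lan} proposed circle expanding maps as the first case in which to explain why.

Let $f$ be a map of $\Sp=\R/\Z$ of degree $d$ with $f'>1$. Let $E_N=\frac1N\Z/\Z$, with uniform measure $\Leb_N$. The \emph{discretization} $f_N:E_N\to E_N$ sends $x$ to the grid point nearest to $f(x)$, ties being rounded upwards. We study
\[
\nu_k=(f_N^k)_*\Leb_N\qquad\text{and}\qquad D_{N,k}=\dC\big(f^k_*\Leb,\ \nu_k\big).
\]
Here the \emph{Cramér distance} $\dC$ is the $L^2$ distance, modulo constants, between distribution functions. It induces the weak-* topology. If $f$ is $C^r$ with $r>1$, then $f^k_*\Leb$ converges to the absolutely continuous invariant measure, denoted $\SRB$. Its density is $\rho_k=\Ll_f^k1$, where $\Ll_f\phi(y)=\sum_{f(x)=y}\phi(x)/f'(x)$.

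The main theorem of Guihéneuf and Monge \cite{GM1} concerns a Baire generic $f$ and a \emph{fixed} time $k$. It gives the limit of $N^2D_{N,k}^2$, which is\footnote{In the arXiv version of \cite{GM1} the term $m=k$ appears as $\frac1{12}$ instead of $\frac1{12}\int\rho_k^2$. A square is lost between Lemma 3.4 and Proposition 4.4 of that paper; compare Lemma \ref{LemExact} below.}
\[
V_k=\frac1{12}\sum_{m=0}^{k}\big\langle Df^{k-m},\rho_m^2\big\rangle\asymp d^k .
\]
Two problems remain. The first is to find how long this formula stays valid. The second is to decide whether $\nu_k$ stays close to $\SRB$ afterwards. Lanford's problem, as formulated in \cite{GM1}, concerns the times $\log N\ll k\ll\sqrt N$, and \cite{GM1} asks the same for the Cesàro limit of $\nu_k$ as $k\to\infty$.

\subsection*{Main results}

Some maps must be excluded, as the example $f(x)=2x$, $N=2^n$ shows. We work with \emph{almost every} map, in a sense (Definition \ref{DefAE}) which implies prevalence \cite{HSY}. The map is chosen once, independently of $N$, and no noise is added to the iteration.

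Let $\chi=\chi(f)=\int\log f'\,d\mu_{\max}$, where $\mu_{\max}$ is the measure of maximal entropy of $f$.

\begin{theo}\label{ThA}
Let $1<r\le\infty$ and $0<\ep<1$. For almost every $C^r$ expanding map $f$ and all large enough $N$,
\begin{align*}
\left|\frac{N^2D_{N,k}^2}{V_k}-1\right|&\le e^{-\sqrt{\log N}}&&\text{for all }\ 0\le k\le(1-\ep)\frac{\log N}{\chi},\\
\frac{N^2D_{N,k}^2}{V_k}&\le e^{-\sqrt{\log N}}&&\text{for all }\ k\ge(1+\ep)\frac{\log N}{\chi}.
\end{align*}
\end{theo}

The cutoff is thus governed by $\mu_{\max}$ and not by $\SRB$. The reason is that the $d^k$ inverse branches of $f^k$ contribute equally to $V_k$, whatever their lengths.

The second theorem puts no restriction on time. Denote by $\mu_N^x$ the uniform measure on the cycle reached by the $f_N$-orbit of $x$.

\begin{theo}\label{ThB}
Let $1<r\le\infty$ and $0<\beta<1$. For almost every $C^r$ expanding map $f$ there is a set $\mathcal N$ of integers, of density one and containing all large powers of each integer $b\ge2$, such that for $N\in\mathcal N$
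\[
\sup_{k\ge0}D_{N,k}\le e^{-(\log N)^\beta},
\]
and $\dC(\mu_N^x,\SRB)\le e^{-(\log N)^\beta}$ for all but $N^{o(1)}$ points $x\in E_N$. For the times $k\le e^{(\log N)^\beta}$, the bound on $D_{N,k}$ holds for every large $N$.
\end{theo}

As $f^k_*\Leb\to\SRB$ and $\dC$ is convex, we get the following.

\begin{coro}
For such a map, and $N\to\infty$ in $\mathcal N$, the measures $\nu_{k(N)}$ converge to $\SRB$ whenever $k(N)\to\infty$. So do the measures $\lim_{k}\frac1k\sum_{i<k}\nu_i$.
\end{coro}

For finite $r$, no order $N$ has to be excluded in the regime $\log k\ll\log N$, which Lanford offered as a cautious version of his problem (Remark \ref{RemFinite}). Prevalence does not imply Baire genericity, and for generic maps we only get our estimates along a subsequence (Remark \ref{RemBaire}). We do not treat the case $r=1$.

\subsection*{Overview of the paper}

Section \ref{SecPrel} introduces a smooth random perturbation. It has far too few degrees of freedom to make the images of different grid points independent, so the main difficulty throughout is to control the orbits that come close to each other.

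Theorem \ref{ThA} is proved in Section \ref{SecTree}. We write $D_{N,k}$ in terms of roundoff errors on the preimage tree, and bound moments of order $\log N$. A branch of the tree which visits a place visited by no other branch gives a cancellation, and the remaining branches are counted.

Theorem \ref{ThB} combines three facts, each involving only $N^{o(1)}$ iterations. All but $N^{o(1)}$ grid points start an equidistributed orbit segment (Section \ref{SecForward}). The measures $\nu_k$ and $\nu_{k+1}$ become close in total variation, and short cycles have small basins (Section \ref{SecBackward}). Total variation cannot increase under iteration, so the last two facts prevent $\nu_k$ from ever concentrating on the bad points (Section \ref{SecEnd}).

\subsection*{Numerical experiments}

We have run no new simulations. Those of \cite{GM2} indicate that the formula of \cite{GM1} lasts for a logarithmic time, which the authors interpret as the time a grid cell needs to become macroscopic. Theorem \ref{ThA} proves this observation and identifies the constant.

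\subsection*{Context}

The equidistribution of roundoff errors in fixed time is due to Vladimirov \cite{Vla} and Flockermann \cite{Flo}. Guihéneuf \cite{Gui19} showed that in fixed time the preimages under $f_N$ are described by a percolation on the preimage tree. Section \ref{SecBackward} uses his model, at much larger times. The idea of reading the distribution function on backward orbits comes from the linear case treated in \cite{GM1}. Perturbing a map along an orbit, with a separate treatment of recurrent orbits, is in the spirit of the method surveyed in \cite{GHK}.

To our knowledge, earlier results on the convergence of $\nu_k$ for typical smooth maps stop at logarithmic times; see \cite[Chapter 12]{These}. Góra and Boyarsky \cite{GB} proved equidistribution for orbits containing a positive proportion of the grid, but generic maps have no such orbits \cite{Gui19}. In the opposite direction, for generic $C^1$ dynamics the measures $\mu_N^x$ accumulate on all invariant measures \cite{Gui18}. We leave the following open.

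\begin{ques}
Must infinitely many orders $N$ be excluded in Theorem \ref{ThB}?
\end{ques}

\section{Preliminaries: a random perturbation}\label{SecPrel}

Fix a smooth function $b:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $n\ge3$ put $\delta_n=2^{-n}$ and $\eta_n=n^{-n}$. The points $p\in E_{2^n}$ are the \emph{centres} of \emph{level} $n$. Near $p$ we use the coordinate $t_p(x)=(x-p)/\delta_n$. Set
\[
\xi_n=\eta_n\sum_{p}(\omega_{n,p}+\omega'_{n,p}t_p)\,b(t_p),\qquad \xi=\sum_{n\ge3}\xi_n,
\]
where the \emph{variables} $\omega_{n,p},\omega'_{n,p}$ are independent and uniform on $[-1,1]$. The law of $\xi$ has compact support in $C^\infty(\Sp,\R)$.

\begin{definition}\label{DefAE}
A property holds for \emph{almost every} $C^r$ expanding map if for every $C^r$ circle map $f_0$, almost surely, $f=f_0+\xi$ either has the property or is not expanding.
\end{definition}

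\subsubsection*{Conventions}
Fix $0<\alpha<\min(1,r-1)$. If $f$ is expanding, it stays uniformly so when the variables of high enough level are changed arbitrarily. After conditioning on finitely many levels, we can therefore assume that $1<\lambda\le f'\le\Lambda$ and $\|f'\|_{C^\alpha}\le\Lambda$ for all values of the remaining variables. The constants $c,C>0$ do not depend on these variables or on $N$. We take $N$ large and put $L=\log N$.

We only use levels $n=\lfloor L^\theta\rfloor$ with $0<\theta<1$ fixed. When working at level $n$ we drop the index $n$, we write
\[
\bar f=f^{(n)}=f_0+\sum_{m<n}\xi_m,
\]
and we let $\ell\asymp n$ be the largest integer with $\Lambda^\ell\le\delta^{-1/8}$. Then $|f-\bar f|\le C\eta$ and $|f'-\bar f'|\le C\eta/\delta$. Moreover $\eta=N^{-o(1)}$, $\eta$ is smaller than any fixed power of $\delta$, and $\delta$ is smaller than any fixed power of $1/L$.

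\subsubsection*{Classical estimates}
Uniformly over our maps, inverse branches have bounded distortion, $\rho_m\ge c$, $\|\rho_m\|_{C^\alpha}\le C$, and
\begin{equation}\label{EqGap}
\Big\|\Ll_f^m\phi-\rho_\infty\!\int\!\phi\Big\|_\infty\le Ce^{-cm}\|\phi\|_{C^\alpha},
\end{equation}
where $\rho_\infty$ is the density of $\SRB$ (see \cite{Bal}). Bounded distortion gives, for any interval $I$,
\begin{equation}\label{EqInterval}
\Ll_f^m\1_I\le C(|I|+\lambda^{-m}).
\end{equation}
Comparing orbits as long as $\Lambda^k\le\eta^{-1/2}$, and using \eqref{EqGap} afterwards, gives
\begin{equation}\label{EqStab}
\sup_k\dC(f^k_*\Leb,\bar f^k_*\Leb)\le C\eta^c.
\end{equation}
For $0\le i'<i$, the difference of the lifts of $f^i$ and $f^{i'}$ has derivative at least $\lambda-1$. Hence
\begin{equation}\label{EqPer}
\{x:\dist(f^ix,f^{i'}x)\le u\}\ \text{ is covered by $d^i$ intervals of length $Cu$,}
\end{equation}
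and the same is true of $\{x:\dist(f^ix,y)\le u\}$. By Parseval's formula,
\begin{equation}\label{EqFourier}
\dC(\mu,\nu)^2=\sum_{h\ne0}\frac{|\hat\mu(h)-\hat\nu(h)|^2}{4\pi^2h^2}.
\end{equation}
Finally we use Azuma's inequality \cite{McD}: a sum of $m$ martingale differences bounded by $B$ exceeds $u$ in modulus with probability at most $Ce^{-cu^2/(mB^2)}$.

\section{Roundoff errors on the preimage tree}\label{SecTree}

\subsection{A formula for the Cramér distance}

Let $F$ be a lift of $f$. For $0\le a<d$ define maps of $\R$ by
\[
g_a(y)=F^{-1}(y+a),\qquad \pi(x)=\frac{\lceil Nx\rceil-1/2}{N},\qquad T_a=\pi\circ g_a,
\]
and let $e(x)=N(\pi(x)-x)$. Thus $\pi$ rounds to the midpoints of the grid. For a word $v=a_j\cdots a_1$ put
\[
g_v=g_{a_j}\circ\dots\circ g_{a_1},\qquad T_v=T_{a_j}\circ\dots\circ T_{a_1},\qquad X_v=g_{a_j}\circ T_{a_{j-1}\cdots a_1}.
\]
Let $Y$ be the set of the $N$ midpoints in $[0,1]$. The symbols $\Av$, $\Var$ and $\Cov$ refer to the uniform measure on $Y$. By contraction, the points $g_vy$ with $y\in Y$ stay in a bounded interval. They are within $C/N$ of $T_vy$ and $X_vy$, and within $C\eta$ of the points $\bar g_vy$ defined from $\bar f$.

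If $[u]$ is the integer with base $d$ digits $u$, then $T_uy=T_0^{|u|}(y+[u])$. Since $T_0$ is nondecreasing, for $y,y'\in Y$ and any $j$,
\begin{equation}\label{EqDisjoint}
\begin{gathered}
\text{the intervals between $T_uy$ and $T_uy'$, for $|u|=j$,}\\
\text{have disjoint interiors and total length at most $1$.}
\end{gathered}
\end{equation}

\begin{lemme}\label{LemExact}
Let $H_k=N\sum_{|w|=k}(T_w-g_w)$. Uniformly in $k$,
\[
ND_{N,k}=\Big(\Var H_k+\frac1{12}\int\rho_k^2\Big)^{1/2}+O(N^{-\alpha}).
\]
\end{lemme}

\begin{proof}
Let $x$ be a grid point and $y$ a midpoint. The rounding of $F(x)$ is smaller than $y+a$ if and only if $x<g_ay$, that is, $x<T_ay$. By induction, $\sum_{|w|=k}T_w$ is a distribution function of $\nu_k$ at the midpoints. Likewise $\sum_{|w|=k}g_w$ is a primitive of $\rho_k$. At $y+u/N$, with $|u|<1/2$, the difference of the distribution functions is therefore $N^{-1}(H_k(y)-u\rho_k(y)+O(N^{-\alpha}))$. Integrate in $u$ and average over $y$.
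\end{proof}

In this section we use the levels
\[
n_1=\lfloor L^{0.5}\rfloor,\qquad n_2=\lfloor L^{0.7}\rfloor,\qquad n_3=\lfloor L^{0.95}\rfloor,
\]
and we condition on all levels below $n_1$. For a word $s$ with $|s|\le5L$, let $\kappa_s$ be the derivative at $0$ of the branch $g_s$ of $f^{(n_1)}$. Let $\kappa_s\psi_s$ be the derivative of the branch $g_s$ of $f^{(n_2)}$. Define functions $M_s$ and $R_s$ by
\[
M_s=e\cdot(\psi_s\circ\pi),\qquad N(g_s\circ\pi-g_s)=\kappa_s(M_s+\delta_{n_2}R_s).
\]
At any level, $|\log g_s'-\log\bar g_s'|\le C|s|(\eta^\alpha+\eta/\delta)\le\delta$. So on bounded intervals $g_s'\asymp\kappa_s$, and $\psi_s$, $M_s$, $R_s$ are bounded. Also $\sum_{|s|=m}\kappa_s\le C$. With $S_j(\Psi)=\sum_{|v|=j}\Psi\circ X_v$, a telescoping sum gives
\begin{equation}\label{EqDecomp}
H_k=\sum_{j=1}^k\sum_{|s|=k-j}\kappa_s\big(S_j(M_s)+\delta_{n_2}S_j(R_s)\big).
\end{equation}

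Put $\chi_1=\chi(f^{(n_1)})$. The measure of maximal entropy is the stationary measure of the inverse branches chosen with equal probabilities. Hence $\chi_1-\chi\to0$ uniformly, and the mean of $\log\kappa_u$ over $|u|=m$ is $-m\chi_1+O(1)$. Changing one letter changes $\log\kappa_u$ by $O(1)$. By Azuma's inequality, for fixed $\ep'>0$ and all $m\le5L$,
\begin{equation}\label{EqLD}
\#\{u:\ |u|=m,\ |\log\kappa_u+m\chi_1|>\ep'L\}\le d^mN^{-c}.
\end{equation}

\subsection{A moment estimate and the proof of Theorem \ref{ThA}}

Let $q=2\lceil L/2\rceil$, and let $\|\cdot\|_q$ be the $L^q$ norm with respect to the variables of level at least $n_1$.

\begin{prop}\label{PropMoment}
Fix $0<\ep<1$. Let $1\le j'\le j\le5L$ and $|s|,|s'|\le5L$.
\begin{enumerate}[(i)]
\item For $\Psi=M_s$ or $R_s$, one has $\|\Var S_j(\Psi)\|_q\le d^je^{L^{0.6}}$.
\item If $j\chi_1\le(1-\ep)L$, then
\[
\Big\|\Cov\big(S_j(M_s),S_{j'}(M_{s'})\big)-\frac{\1_{j=j'}}{12}\Av\sum_{|v|=j}(\psi_s\psi_{s'})\circ T_v\Big\|_q\le d^je^{-2\sqrt L}.
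\]
\item If $j\chi_1\ge(1+\ep)L$, then $\|\Var S_j(M_s)\|_q\le d^je^{-2\sqrt L}$.
\end{enumerate}
\end{prop}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{ThA}]
If $k>5L$ then $V_k\ge N^3/12$, and the claim follows from $D_{N,k}\le1$. Let $k\le5L$ and write \eqref{EqDecomp} as $H_k=M+\delta_{n_2}R$. By (i) and the triangle inequality,
\[
\|\Var(\delta_{n_2}R)\|_q\le d^ke^{-L^{0.7}}.
\]

Suppose that $k\chi_1\le(1-\ep/2)L$. Expand $\Var M$ and apply (ii). We have $\sum_{|s|=m}\kappa_s\psi_s=\rho_m+O(\delta_{n_2})$, and a change of variables gives
\[
\Av\sum_{|v|=j}\rho_m^2\circ T_v=\langle Df^j,\rho_m^2\rangle+O(d^jN^{-\alpha}).
\]
Therefore $\|\Var M+\frac1{12}\int\rho_k^2-V_k\|_q\le CLd^ke^{-2\sqrt L}$.

Suppose that $k\chi_1\ge(1+\ep/2)L$. Apply (iii) when $j\chi_1\ge(1+\ep/4)L$. For the other $j$ we have $d^j\le d^kN^{-c}$, and we apply (i). This gives $\|\Var M\|_q\le Cd^ke^{-2\sqrt L}$.

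A random variable exceeds $e^3$ times its $L^q$ norm with probability at most $N^{-3}$. We conclude by a union bound over $k$, the Borel--Cantelli lemma and Lemma \ref{LemExact}.
\end{proof}

\subsection{Cancellations and repetitions}

Let $\Psi,\Psi'$ be the two functions in the covariance to be estimated. In cases (i) and (iii), $\Psi'=\Psi$ and $j'=j$. For each \emph{index} $1\le i\le q$ take two \emph{roots} $y_i,y_i'\in Y$ and two words $v_i,v_i'$ of lengths $j,j'$. Put
\[
\Delta_i=\Psi(X_{v_i}y_i)-\Psi(X_{v_i}y_i'),\qquad \Delta_i'=\Psi'(X_{v'_i}y_i)-\Psi'(X_{v'_i}y_i').
\]
Let $W_i=\frac12\Delta_i\Delta_i'$ in cases (i) and (iii). In case (ii) let
\[
W_i=\tfrac12\Delta_i\Delta_i'-\tfrac1{24}\1_{v_i=v_i'}\big((\psi_s\psi_{s'})(T_{v_i}y_i)+(\psi_s\psi_{s'})(T_{v_i}y'_i)\big).
\]
Then $|W_i|\le C$, and the $q$-th power of the norm to be estimated is the average, over independent uniform roots, of
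\begin{equation}\label{EqExpand}
\sum_{(v_i,v_i')_{i\le q}}\E\prod_{i=1}^qW_i .
\end{equation}

The $2q$ words and the $2q$ roots are labelled objects, distinguished even when their values agree. A \emph{site} is a pair $(v,t)$, where $v=\cdots a_2a_1$ is one of the words and $0\le t\le|v|$ is the \emph{depth}. If $t\ge1$, it carries the letter $a_t$ and its \emph{parent} is $(v,t-1)$. At a given level, a site has two \emph{positions} $\bar g_{a_t\cdots a_1}(y)$, one for each root $y$ of its index. If $t\ge1$, the corresponding \emph{actual point} is $X_{a_t\cdots a_1}(y)$, which lies within $C\eta$ of the position. The distance between two sites is the least distance in $\Sp$ between their positions. A site is \emph{isolated} if all the others are at distance greater than $10\delta$.

At level $n_1$ only, we prolong each $v_i$ on the left by $s$ and each $v_i'$ by $s'$, and we include the additional sites. The levels $n_2$ and $n_3$ are only used for $M_s$ and $M_{s'}$, which do not depend on them. So in all cases, $W_i$ depends on the variables of the level only through the centres within $3\delta$ of the positions of its sites. We write $\E_n$ for the integral over the variables of level $n$.

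We state three lemmas and then prove them.

\begin{lemme}\label{LemShift}
Let $n=n_1$ or $n_2$. In each word $v$ of some set $\mathcal V$, choose an isolated site of depth $1\le t\le|v|$. Put $z_v=T_{a_{t-1}\cdots a_1}y$ and $z_v'=T_{a_{t-1}\cdots a_1}y'$, where $y,y'$ are the roots of $v$. Then
\[
\Big|\E_n\prod_iW_i\Big|\le C^q\,\E_n\prod_{v\in\mathcal V}\frac{|z_v-z_v'|}{\eta}.
\]
\end{lemme}

\begin{lemme}\label{LemLeaf}
In case (ii), let $n=n_2$ or $n_3$. Suppose that for each index $i$ of a set $I$:
\begin{enumerate}[(a)]
\item at most one other site is within $\sqrt\delta$ of $(v_i,j)$;
\item for all values of the variables of level $n$, each actual point of $(v_i,j)$ is at distance at least $N^{-1+\ep/4}$ from the actual points of all other sites, except, if $v'_i=v_i$, from that of $(v_i',j)$ with the same root.
\end{enumerate}
Then $|\E_n\prod_iW_i|\le C^qN^{-c|I|}$.
\end{lemme}

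A \emph{segment} is a set of sites $(v,t),\dots,(v,t-m+1)$ with $m\le t$. It is \emph{repeated}, with \emph{source} $(v',t')\ne(v,t)$, if these two sites have positions $x'$ and $x$ such that $|\bar F^m(x)-\bar F^m(x'+h)|\le1$ for some $h\in\Z$. This holds in particular if $m\le\ell$ and the two sites are within $\sqrt\delta$.

A \emph{pattern} for the segment consists of a source $(v',t')$, a number $m'\le\min(m,t')$, and values for the last $m-m'$ letters of the segment. It \emph{prescribes} these letters, and it \emph{links} $(v,t-h)$ to $(v',t'-h)$ for $0\le h<m'$. The words \emph{obey} the pattern if the prescribed letters have their values and linked sites carry equal letters.

\begin{lemme}\label{LemPattern}
Given $\bar f$, the roots and a segment, there is a list of at most $L^4$ patterns such that, whenever the segment is repeated, the words obey a pattern of the list with the same source.
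\end{lemme}

Suppose that patterns are given for several segments, and possibly that other letters are prescribed. The links define a graph on the sites of positive depth. A \emph{free class} is a connected component with no prescribed letter. The words are determined by one letter for each free class. Moreover,
\begin{equation}\label{EqFree}
\text{no free class is contained in one of these segments.}
\end{equation}
Indeed, the links of a pattern either lead to another word or shift the depth by a fixed nonzero amount. Following them, one meets a prescribed letter or leaves the segment.

\begin{proof}[Proof of Lemma \ref{LemShift}]
A word with such an isolated site differs from the other word of its index, so for this index $W_i=\frac12\Delta_i\Delta'_i$. Let $p$ be the centre nearest to the first position of the chosen site, and $\omega=\omega_p$. By isolation, $\omega$ enters the product only at step $t$ of the word $v$. Fix all variables except these $\omega$. Then the $z_v,z_v'$ are fixed, and the differences $\Delta$ of the words of $\mathcal V$ are independent. It remains to bound the mean of each by $C|z_v-z'_v|/\eta$.

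This is trivial if $|z_v-z_v'|>\eta$. Otherwise both actual points lie where $b(t_p)=1$, and there $F=F^0+\eta\omega$, with $F^0$ the map for $\omega=0$. Hence $\Delta=\Theta(z_v-\eta\omega)-\Theta(z_v'-\eta\omega)$, where $\Theta$ is the bounded function obtained by doing the rest of the computation with $\omega=0$. The integrals of the two terms cancel, except on two intervals of length $|z_v-z_v'|/\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLeaf}]
Expand each $W_i$ into four terms by choosing a root $y$ for $v_i$ and a root $\tilde y$ for $v_i'$. Up to a factor $\pm\frac12$, such a term is
\[
\big(e(X_{v_i}y)\,e(X_{v_i'}\tilde y)-\tfrac1{12}\1_{v_i=v_i',\text{ same root}}\big)\,\psi_s(T_{v_i}y)\,\psi_{s'}(T_{v_i'}\tilde y).
\]
Fix one of the $4^q$ products. Each site now has one position. By (a), after discarding at most half of $I$, the sites $(v_i,j)$ with $i\in I$ are $\sqrt\delta$ apart.

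For $i\in I$, let $x_i$ be the actual point of $(v_i,j)$, let $p$ be the centre nearest to its position, and let $\omega_i,\omega_i'$ be the variables of $p$. We fix all other variables. Apart from the exception in (b), at most one other site of positive depth has its position within $3\delta$ of $p$. If there is one, call its actual point $x_i'$ and set $\tau_i=t_p(x_i')$. Otherwise set $\tau_i=2$.

We replace $\omega_i$ by $\sigma_i=\omega_i+\omega_i'\tau_i$, successively, in order of increasing depth of $x_i'$. Let $F^0$ be the map with $\omega_i=\omega_i'=0$. The point $x_i'$ solves
\[
F^0(x_i')+\eta\sigma_i\,b(t_p(x_i'))=z',
\]
where $z'$ comes from its parent and depends only on the previous $\sigma$'s. So $\tau_i$ is a function of $\sigma_i$ and of the previous $\sigma$'s, with $|\partial\tau_i/\partial\sigma_i|\le C\eta/\delta$. The Jacobian of this change of variable is $1-\omega_i'\,\partial\tau_i/\partial\sigma_i$.

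Now fix all the $\sigma_i$, which range over a bounded interval. All actual points other than the $x_i$ are then fixed, and $x_i$ solves
\[
F^0(x_i)+\eta\big(\sigma_i+\omega_i'(t_p(x_i)-\tau_i)\big)=z
\]
with $z$ fixed. The integral over the $\omega_i'$ therefore factorizes. Its $i$-th factor is the integral, over an interval, of the Jacobian times $\Xi(x_i)$, where $\Xi$ is $M_s$ or $(e^2-\frac1{12})\cdot(\psi_s\psi_{s'})\circ\pi$. In both cases $\Xi$ has mean zero between consecutive grid points.

By (b), the speed $|dx_i/d\omega_i'|=\eta|t_p(x_i)-\tau_i|/F'(x_i)$ is at least $N^{-1+\ep/5}$. So $x_i$ crosses a grid interval while $\omega_i'$ varies by at most $N^{-\ep/5}$. During a crossing the speed and the Jacobian vary by factors $1+O(N^{-c})$, again by (b). Each factor is thus $O(N^{-c})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemPattern}]
There are $O(L^2)$ choices for the source and its root $y$. Let $A$ be the integer whose digits are the letters of the segment, so that $\bar F^m(x)=A+O(1)$. Let $m_0=\min(m,t')$, and let $A'$ be the integer formed by the $m_0$ letters starting at the source. Then $\bar F^m(x')-d^{m-m_0}A'$ is bounded if $m_0=m$, and equals $\bar F^{m-m_0}(y)$ otherwise. Thus
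\[
A\equiv d^{m-m_0}A'+B\pmod{d^m},
\]
where $B=O(d^{m-m_0})$ takes one of $O(1)$ values that do not depend on the words. The last $m-m_0$ digits of $A$ are determined by $B$, and the others are those of $A'+O(1)$. Adding a bounded integer only changes a final string of digits. The new string consists of one digit, a run of $0$'s or of $(d-1)$'s, and $O(1)$ further digits. This leaves $O(L)$ possibilities.
\end{proof}

\subsection{Proof of Proposition \ref{PropMoment}}

\subsubsection*{Step 1: reduction to few tuples}
We work at level $n_1$, with fixed roots. For each word $v$, let $t_v$ be the largest depth in $[1,|v|]$ of an isolated site, or $0$ if there is none. The letters of depth at most $t_v$ form the \emph{head} of $v$, and its other letters form the \emph{tail}. Put $\tau=\sum_vt_v$.

Fix the $t_v$ and the heads, and regard the heads and the prolongations as prescribed. Cut the tails into at most $Cq\sqrt L$ segments of length at most $\ell$. All these segments are repeated, so their patterns can be chosen in at most $e^{qL^{0.55}}$ ways. By \eqref{EqFree} every free class has at least two elements. So each choice of patterns leaves at most $d^{qj-\tau/2}$ tuples.

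Apply Lemma \ref{LemShift} to the sites $(v,t_v)$ with $t_v\ge1$. The bound depends only on the heads, and by \eqref{EqDisjoint} its sum over all heads is at most $(C/\eta)^{2q}$. There are at most $(j+1)^{2q}$ choices of the $t_v$, and $\log(1/\eta)\le\sqrt L\log L$. Hence the tuples with $\tau\ge\tau_0$ contribute at most
\[
d^{qj-\tau_0/2}e^{2qL^{0.55}}
\]
to \eqref{EqExpand}. Taking $\tau_0=0$ proves (i).

For (ii) and (iii), the tuples with $\tau>qL^{0.6}$ are negligible. Call the others \emph{essential}. Their \emph{data}, meaning the $t_v$, the heads and the patterns, take at most $e^{CqL^{0.6}}$ values. So there are at most $d^{qj}e^{CqL^{0.6}}$ essential tuples. The set of essential tuples depends only on the roots and on $f^{(n_1)}$.

\subsubsection*{Step 2: resonant roots and short words}
At level $n_2$ or $n_3$, call an index \emph{resonant} if one of its roots takes part in a relation
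\[
\dist(y,\bar f^t\tilde y)\le\delta^{1/4},\qquad 0\le t\le\ell,
\]
between two roots, which must have different labels if $t=0$. We claim that
\begin{equation}\label{EqRes}
\text{at least $q/5$ indices are resonant with probability at most $\delta^{cq}$.}
\end{equation}
Indeed, on this event, either for the natural order of the roots or for the reverse order, at least $q/10$ roots are related to themselves or to an earlier root. By \eqref{EqPer} this has conditional probability at most $Cq\ell d^\ell\delta^{1/4}\le\delta^{1/10}$ for each root. A union bound gives the claim.

Suppose that $j\le L^{0.9}$, which only occurs in case (ii). We use level $n_3$, so that $j\le\ell$. Let $i$ be nonresonant, and suppose that a position of $(v_i,j)$ is within $\sqrt\delta$ of a position of another site. Applying $\bar f^j$ shows that they have the same depth and the same root. Distinct $\bar f^j$-preimages of a point are $\Lambda^{-j}$ apart, so the words agree too. Hence Lemma \ref{LemLeaf} applies to the nonresonant indices. The average of \eqref{EqExpand} is then at most $C^qd^{2qj}(\delta^{cq}+N^{-cq})$, which is enough.

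\subsubsection*{Step 3: three types of indices}
From now on $j>L^{0.9}$. We work at level $n_2$, condition on the lower levels, and put $\gamma=\lceil L^{0.8}\rceil$. We define three types of indices. For each type we show that the essential tuples with at least $q/5$ indices of that type contribute at most
\begin{equation}\label{EqGoal}
d^{qj}\exp(CqL^{0.6}-cqL^{0.7}).
\end{equation}

\emph{Type 1: $v_i$ has an isolated site of depth at least $\gamma$.} At such a site $|z_v-z_v'|\le C\lambda^{-\gamma}\le\eta\delta$. Lemma \ref{LemShift} gives \eqref{EqGoal}.

\emph{Type 2: some site of $v_i$ of depth at least $\ell$ is within $\sqrt\delta$ of a site of depth $0$, or of two other sites.} The segment of length $\ell$ starting there is repeated, with a source of depth $0$ or with two sources. Add these segments and their patterns to the data, at a cost of $L^{Cq}$. Each site of such a segment is prescribed or linked to two other sites. The number of free classes is the sum, over their sites, of the inverse of the size of the class. It is therefore at most $qj-\frac16\cdot\frac q5\,\ell$, which gives \eqref{EqGoal}.

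Let $B_i$ be the segment made of the $j-\gamma$ deepest sites of $v_i$. We claim that \emph{if $i$ is of neither of these types, then $B_i$ is repeated.}

For $\gamma\le t\le j$, the two positions of $(v_i,t)$ are within $\delta$ of each other. Call the first one $x_t$. Some other site $\zeta_t$ has a position $x_t'$ within $11\delta$ of $x_t$. As $i$ is not of type 2, $\zeta_t$ has positive depth and is the only other site within $\sqrt\delta$ of $(v_i,t)$. Applying $\bar f$ shows that $\zeta_{t-1}$ is the parent of $\zeta_t$. If $x_t'$ and $x'_{t-1}$ come from different roots, the two positions of $\zeta_{t-1}$ are within $22\Lambda\delta$ in $\Sp$. They are then that close in $\R$, since they differ by at most $1/\lambda$, and so are the two positions of every deeper site of that word. Consequently the positions of the $\zeta_t$ coming from the root of $x'_\gamma$ are all within $C\delta$ of the $x_t$. Both sequences are orbits of $\bar f$, and the claim follows.

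We now define a set $\mathcal A_i$ of words of length $j-\gamma$ with
\begin{equation}\label{EqRare}
|\mathcal A_i|\le d^{j-\gamma}N^{-c}.
\end{equation}
In case (ii), it is the set of $u$ with $\kappa_u<N^{-1+\ep/2}$, and \eqref{EqRare} follows from \eqref{EqLD}.

In case (iii), it is the set of prefixes of length $j-\gamma$ of the words $v$ of length $j$ with $X_vy_i\ne X_vy_i'$. This set depends on $f$. To check \eqref{EqRare}, let $u$ be the prefix of $v$ of length $j_0=\lfloor L/\chi_1\rfloor$. By \eqref{EqLD} we may assume that $\kappa_u\le N^{-1+\ep'}$. Let $v^-$ be $v$ without its leftmost letter. The points $T_{v^-}y_i$ and $T_{v^-}y_i'$ are distinct midpoints, in an interval of length $CN^{-1+\ep'}$ determined by $u$. By \eqref{EqDisjoint} there are at most $CN^{\ep'}$ such words $v$ for each $u$. Since $j-j_0\ge\ep L/\chi_1$, we get \eqref{EqRare} for $\ep'$ small.

\emph{Type 3: $B_i$ is repeated and its letters form a word of $\mathcal A_i$.} We count these tuples for each fixed $f$. Add the set of indices of type 3 and the patterns of their segments $B_i$ to the data. Cover the sites of positive depth by these segments and by singletons. By \eqref{EqFree}, each free class meets at least two members of the cover. We use Shearer's inequality \cite{CGFS}: if every coordinate of a finite product belongs to at least two sets of a family, then the squared cardinality of any subset of the product is at most the product of the cardinalities of its projections on these sets. With \eqref{EqRare}, it leaves at most $d^{qj}N^{-cq}$ tuples for each choice of data. This gives \eqref{EqGoal}.

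In case (iii), if $\prod W_i\neq0$ then every index is of type 1, 2 or 3. So (iii) is proved.

\subsubsection*{Step 4: the remaining indices}
In case (ii), by \eqref{EqRes}, the choices of roots with at least $q/5$ resonant indices also contribute at most \eqref{EqGoal}. In the remaining tuples, at least $q/5$ indices are nonresonant and of none of the three types. It suffices to check that Lemma \ref{LemLeaf} applies to them. Condition (a) holds because $i$ is not of type 2.

For (b), suppose that $X_{v_i}y$ is within $N^{-1+\ep/4}$ of an actual point $X_u\tilde y$ of another site. As $i$ is not of type 3, we have $g'_{v_i}\ge c\Lambda^{-\gamma}N^{-1+\ep/2}$. Hence $g_u\tilde y=g_{v_i}y^*$ modulo $1$, for some $y^*$ with $|y^*-y|\le N^{-\ep/5}$. Applying $f^{|u|}$, we see that $\tilde y$ is within $\sqrt\delta$ of the position of $(v_i,t)$ with root $y$, where $t=j-|u|\ge0$.

If $t\ge\ell$, then $i$ is of type 2. So $t<\ell$, and $\dist(\bar f^t\tilde y,y)\le\delta^{1/4}$. As $i$ is nonresonant, $t=0$ and $\tilde y$ is the root $y$. Then $y^*=y$ and $u=v_i$, which is the exception allowed in (b). \qed

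\section{Forward orbits}\label{SecForward}

Let $m_J(x)$ be the empirical measure of the first $J$ points of the $f_N$-orbit of $x$. Let $\mathcal B_J$ be the set of $x\in E_N$ with $\dC(m_J(x),\SRB)>J^{-1/4}$. Let $\mathcal P_J$ be the set of periodic points of $f_N$ of period at most $J$.

\begin{prop}\label{PropForward}
Let $0<\beta<1$, $\beta'>(1+\beta)/2$ and $J=\lceil e^{L^\beta}\rceil$. Then $\E(|\mathcal B_J|+|\mathcal P_J|)\le e^{L^{\beta'}}$.
\end{prop}

The proof uses two lemmas, valid at any level. The first says that few orbits can stay near a small set.

\begin{lemme}\label{LemTrap}
Let $A\subset\Sp$ be finite and $m\ge1$. Consider the sequences $(x_t)_{1\le t\le m}$ with $\dist(x_{t+1},\bar fx_t)\le\delta$ and $\dist(x_t,A)\le3\delta^{1/4}$. They split into at most $|A|^{1+m/\ell}$ classes, such that two sequences of one class are within $C\delta^{1/8}$ at all times.
\end{lemme}

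\begin{proof}
Record a nearest point of $A$ every $\ell$ steps, and use $\Lambda^\ell\le\delta^{-1/8}$.
\end{proof}

From now on $m=\lceil2L/\log\lambda\rceil$ and $s=\lceil7\log(1/\eta)/\log\lambda\rceil$, so that $s=o(L)$.

\begin{lemme}\label{LemOne}
Let $x_0\in E_N$, let $p$ be a nearest centre, and fix all variables except $\omega=\omega_p$. Let $x_t=f_N^t(x_0)$ and let $A$ be a fixed finite set.
\begin{enumerate}[(i)]
\item The probability that $x_1,\dots,x_m$ are all within $\delta^{1/4}$ of $A$ is at most $C|A|^{1+m/\ell}/(N\eta)$.
\item For $s\le t\le2s$, the probability that $x_t$ is within $3\delta$ of the set $A\cup\{x_0,\dots,x_{t-1}\}$ is at most $C(|A|+t)\delta$.
\item If $\bar\mu$ is the SRB measure of $\bar f$, then $|\E\phi(x_s)-\bar\mu(\phi)|\le\delta$ for every $1$-Lipschitz function $\phi$.
\end{enumerate}
\end{lemme}

\begin{proof}[Proof of Proposition \ref{PropForward}]
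Take $n=\lfloor L^{(1+\beta)/2}\rfloor$ and fix all variables except the $\omega_{n,p}$. Fix $x_0\in E_N$. Follow its orbit, and reveal at time $t$ the variables of the centres within $2\delta$ of $x_t$. Let $\mathcal F_t$ be the information revealed before time $t$, which determines $x_0,\dots,x_t$. Call $t$ \emph{fresh} if $x_t$ is at distance more than $3\delta$ from all earlier points. In that case the variable of the nearest centre is still unrevealed. So Lemma \ref{LemOne} applies conditionally on $\mathcal F_t$, with $A=\{x_0,\dots,x_t\}$.

Say that $x_0$ is \emph{trapped} if some fresh time $t<J$ is followed by $m$ nonfresh times. These $m$ points are within $3m\delta$ of $A$. By (i), the expected number of trapped points is at most
\[
CJ^{2+m/\ell}/\eta=\exp\big(O(L^{(1+\beta)/2}\log L)\big).
\]
Every point of $\mathcal P_J$ is trapped. It remains to show that $x_0$ is an untrapped point of $\mathcal B_J$ with probability at most $1/N$.

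Call a fresh time $t$ \emph{bad} if some time of $[t+s,t+2s]$ is not fresh. Consider the sums
\[
\sum_{t<J}\1_{t\text{ bad}}\qquad\text{and}\qquad\sum_{t<J}\1_{t\text{ fresh}}\big(e^{-2\pi ihx_{t+s}}-\hat{\bar\mu}(h)\big),\quad|h|\le J.
\]
Their $t$-th terms are $\mathcal F_{t+2s}$-measurable. By (ii) and (iii), their means given $\mathcal F_t$ are $O(sJ\delta)=o(1/J)$. Apply Azuma's inequality in each residue class modulo $2s$. Outside an event of probability $CsJe^{-cJ^{1/3}/s}\le1/N$, all these sums have modulus at most $J^{2/3}$.

Suppose moreover that $x_0$ is not trapped. Let $t'\in[s,J)$ be nonfresh, and let $t$ be the last fresh time with $t\le t'-s$. Then $t>t'-s-m$. This time $t$ is bad: either $t'\le t+2s$, or $t+s$ is nonfresh by maximality of $t$. So at most $CLJ^{2/3}$ times before $J$ are nonfresh. The Fourier coefficients of $m_J(x_0)-\bar\mu$ are therefore $O(LJ^{-1/3})$ for $|h|\le J$. By \eqref{EqFourier} and \eqref{EqStab}, $x_0\notin\mathcal B_J$.
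\end{proof}

\begin{proof}[Proof of Lemma \ref{LemOne}]
(i) Let $u_t$ be the difference between the lifted discrete orbits for two parameters $\omega>\tilde\omega$. Since $b\ge0$ and rounding is monotone, $u_t\ge0$ and
\[
u_1\ge\eta(\omega-\tilde\omega)-1/N,\qquad \lambda u_t-1/N\le u_{t+1}\le\Lambda u_t+3\eta.
\]
Suppose that the two orbits are in the same class of Lemma \ref{LemTrap}. The upper bound shows by induction that $u_t\le C\delta^{1/8}$ for $t\le m$. As $\lambda^{m-1}\ge N$, the lower bound forces $u_1\le C/N$. So each class occupies a set of parameters of diameter at most $C/(N\eta)$.

(ii) Let $z_t(\omega)=F^t(x_0)$. For $t\le2s$ we have $\dist(x_t,z_t)\le C\Lambda^{2s}/N\le\eta$. Differentiating in $\omega$ gives $z_1'=\eta$, $z'_{t+1}\ge\lambda z_t'$ and
\[
z_t'=\eta\,DF^{t-1}(z_1)\Big(1+\sum_{i=1}^{t-1}\frac{b(t_p(z_i))}{DF^i(z_1)}\Big).
\]
Let $s/2\le t\le2s$. If $z_t$ varies by $u\le2$, then $z_i$ varies by at most $\lambda^{i-t}u$ and $\eta\omega$ by at most $\lambda^{1-t}u$. So $\log z_t'$ varies by at most $Cu^\alpha+Ct\lambda^{-t}u/\delta\le Cu^\alpha$. Thus $z_t$ has a density on an interval of $\R$, bounded by $\eta$, whose logarithm is uniformly $\alpha$-Hölder at distances up to $2$.

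Cut this interval into pieces of length between $1$ and $2$. The functions $z_t-z_i$ ($i<t$) and $z_t-a$ ($a\in A$) have derivative in $[1-1/\lambda,1]$ with respect to $z_t$. On each piece, each of them is within $4\delta$ of $\Z$ with conditional probability at most $C\delta$.

(iii) Let $i=\lfloor\log(1/\eta)/(2\log\Lambda)\rfloor$ and $t=s-i$. Multiply the density of $z_t$ by a Lipschitz cutoff vanishing at the ends of its interval, which loses a mass $O(\eta)$. The projection of the result to $\Sp$ has bounded $C^\alpha$ norm. Since $\dist(x_s,\bar f^iz_t)\le C\sqrt\eta$, \eqref{EqGap} bounds the error in (iii) by $C\eta^c\le\delta$.
\end{proof}

\section{Backward orbits}\label{SecBackward}

This section proves the two following statements. We write $\|\cdot\|_1$ for the $\ell^1$ norm on $E_N$.

\begin{prop}\label{PropStat}
Let $0<\beta<1$ and $K=\lceil e^{L^\beta}\rceil$. With probability at least $1-N^{-2}$,
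\[
D_{N,k}\le CK^{-1/2}\ \text{ for }k\le K,\qquad\|\nu_{k+1}-\nu_k\|_1\le CK^{-1/2}\ \text{ for }k\ge K.
\]
\end{prop}

\begin{prop}\label{PropCycles}
Let $0<\beta<1$ and $Q=\lceil e^{L^\beta}\rceil$. There is $\beta'<1$ such that, with probability at least $1-1/Q$, at most $e^{L^{\beta'}}$ points have an $f_N$-orbit meeting $\mathcal P_Q$.
\end{prop}

\subsection{Comparison with a percolation}

Fix a level $n$ and all variables except the $\omega_{n,p}$. Following \cite{Gui19}, consider the tree of $\bar f$-preimages of a point $z\in E_N$, and keep each edge $(x,\bar fx)$ independently with probability $1/\bar f'(x)$. Let $Z_t$ be the number of vertices of depth $t$ connected to $z$. Its discrete counterpart is $Z_t^N=|f_N^{-t}(z)|=N\nu_t(\{z\})$. The first lemma is a version of Kolmogorov's estimate for critical branching processes.

\begin{lemme}\label{LemBranch}
One has $\E Z_t=\Ll_{\bar f}^t1(z)$ and, for $t\ge1$,
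\[
\E Z_t^2\le Ct,\qquad\Prb(Z_t>0)\le C/t,\qquad\E|Z_{t+1}-Z_t|\le C/\sqrt t.
\]
\end{lemme}

\begin{lemme}\label{LemCoupling}
Fix also the variables of a set $R$ of centres. Suppose that
\begin{equation}\label{EqFar}
\dist\big(z,\bar f^t(R\cup\{z\})\big)>\sqrt\delta\qquad\text{for }1\le t\le\ell.
\end{equation}
Then the laws of $(Z_t^N)_{t\le K}$ and $(Z_t)_{t\le K}$ are within $C(K+|R|)^3\delta^c$ in total variation.
\end{lemme}

\begin{proof}[Proof of Lemma \ref{LemBranch}]
Here $\Ll$ and $\rho_t$ refer to $\bar f$. Let $Z_t(\phi)$ be the sum of $\phi$ over the connected vertices of depth $t$. Given the first $t$ generations, $Z_{t+1}(\phi)$ has mean $Z_t(\Ll\phi)$ and variance at most $C\|\phi\|_\infty^2Z_t$. So $Z_t(\phi)$ has mean $\Ll^t\phi(z)$ and variance at most $C\sum_{i<t}\|\Ll^i\phi\|_\infty^2$. Taking $\phi=1$ gives the first two claims. Taking $\phi=\rho_1-1$ and using \eqref{EqGap} shows that
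\[
Z_{t+1}-Z_t=\big(Z_{t+1}-Z_t(\rho_1)\big)+Z_t(\rho_1-1)
\]
is bounded in $L^2$. It vanishes when $Z_t=0$, so the last claim follows from the third by the Cauchy--Schwarz inequality.

Let $P_t(z)=\Prb(Z_t>0)$, defined for all $z\in\Sp$, and let $\theta_t=\sup P_t/\rho_\infty\le C$. Let $x_1,\dots,x_d$ be the preimages of $z$, and put $p_i=P_t(x_i)/\bar f'(x_i)$. Then
\[
P_{t+1}(z)=1-\prod_i(1-p_i)\le\sum_ip_i-p_1p_2 .
\]
We have $p_i\le p_i^*:=\theta_t\rho_\infty(x_i)/\bar f'(x_i)$, where $p_i^*\ge c\theta_t$ and $\sum p_i^*=\theta_t\rho_\infty(z)$. Either $p_i\le p_i^*/2$ for some $i\le2$, or $p_1p_2\ge c\theta_t^2$. In both cases $P_{t+1}(z)\le\theta_t\rho_\infty(z)-c\theta_t^2$. Hence $\theta_{t+1}\le\theta_t-c\theta_t^2$, and $\theta_t\le C/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemCoupling}]
By contraction, each $f_N^t$-preimage of $z$ is within $C\eta$ of the vertex given by the same branches. We explore these preimages generation by generation. When a preimage $z'$ has been found near a vertex, we \emph{test} each child $x$ of that vertex. That is, we reveal the variables of the centres within $3\delta$ of $x$, and look for an $f_N$-preimage of $z'$ near $x$. The test is \emph{fresh} if $x$ is at distance more than $4\delta$ from $R$ and from the vertices tested before.

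The test succeeds if the local $f$-preimage of $[z'-\frac1{2N},z'+\frac1{2N})$ contains a grid point. This interval has length $(1/\bar f'(x)+O(\delta))/N<1/N$. In a fresh test the variable $\omega$ of the nearest centre is unrevealed, and the interval moves with $\omega$ at speed $\eta(1/\bar f'(x)+O(\delta))$. As $N\eta\ge1/\delta$, the test succeeds with conditional probability $1/\bar f'(x)+O(\delta)$.

We can thus couple this exploration with that of the percolation, with an error $O(\delta)$ per test, until the first nonfresh test. In the percolation, a vertex $x$ of depth $t$ is tested with probability at most $\Lambda/D\bar f^t(x)$. So the expected number of tests is $O(K)$. It remains to bound the probability of a nonfresh test in the percolation.

By \eqref{EqFar}, the vertices of depths $1$ to $\ell$ are more than $4\delta$ away from $R$ and from each other. To see this, apply $\bar f^t$, with $t$ the larger depth, and recall that distinct vertices of depth $t$ are $\Lambda^{-t}$ apart.

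Let $\ell_0\asymp\ell$ be the largest integer with $d^{\ell_0}\le\lambda^{\ell/2}$. Let $U$ be the set of $x$ that are within $4\delta$ of $R$, or satisfy $\dist(\bar f^ix,\bar f^{i'}x)\le\sqrt\delta$ for some $i'<i\le\ell_0$. By \eqref{EqPer} and \eqref{EqInterval}, the expected number of tested vertices of depth greater than $\ell$ in $U$ is at most $CK(|R|+\ell_0^2d^{\ell_0})\lambda^{-\ell}$.

Finally, let $x\ne x'$ be vertices within $4\delta$ of each other, of depths $t\ge t'$, with $x\notin U$. Their last common ancestor has depth $t_0<t-\ell_0$. Indeed, otherwise $t=t'$ would contradict the separation of preimages, and $t>t'$ would put $x$ in $U$. Given that $x'$ is tested, $x$ is tested with probability at most $\Lambda/D\bar f^{t-t_0}(x)$. Sum over $x$ using \eqref{EqInterval}, then over $t$, $t_0$ and $x'$. The expected number of such tested pairs is at most $CK^3\lambda^{-\ell_0}$.
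\end{proof}

\subsection{Almost invariance}

\begin{proof}[Proof of Proposition \ref{PropStat}]
Take $n=\lfloor L^\theta\rfloor$ with $\beta<\theta<1$. Let $\Sigma=\sum_{t\le K+1}Z_t$. Let $G$ be one of the functions
\[
e^{-2\pi ihz}Z_k\1_{\Sigma\le K^4}\quad(|h|,k\le K),\qquad|Z_{K+1}-Z_K|\1_{\Sigma\le K^4},
\]
and let $G^N(z)$ be the same function of the $Z^N_t$. We claim that outside an event of probability $Ce^{-cK}$,
\begin{equation}\label{EqSample}
\frac1N\sum_zG^N(z)=\frac1N\sum_z\E G+O(1/K).
\end{equation}
Draw $K^{11}$ independent uniform points $z$. Given $f$, the sample mean of $G^N$ is within $1/K$ of the left side, except with probability $Ce^{-cK}$.

On the other hand, explore the trees of these points one after the other, up to depth $K+1$, and stop each exploration once more than $K^4$ preimages are found. The set $R$ of revealed centres has at most $CK^{15}$ elements. By \eqref{EqPer}, the next point violates \eqref{EqFar} with probability at most $\delta^{1/4}$. By Lemma \ref{LemCoupling}, the conditional mean of the next value of $G^N$ is $\frac1N\sum_z\E G+O(1/K)$. Azuma's inequality now gives \eqref{EqSample}.

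Assume \eqref{EqSample} for all the functions $G$. By Lemma \ref{LemBranch}, $\E\Sigma^2\le CK^3$, so removing the truncation changes $\E G$ by $O(1/K)$. The same is true of the left side. Indeed, $\frac1N\sum_zZ_k^N=1$ exactly, so \eqref{EqSample} with $h=0$ shows that the truncation removes a mass $O(1/K)$ from $\nu_k$. We use this for $k=K+1$ as well, where the proof of \eqref{EqSample} is the same.

It follows that the Fourier coefficients of $\nu_k-\bar f^k_*\Leb$ are $O(1/K)$ for $|h|,k\le K$. With \eqref{EqFourier} and \eqref{EqStab}, this bounds $D_{N,k}$. It also follows, by Lemma \ref{LemBranch}, that $\|\nu_{K+1}-\nu_K\|_1\le CK^{-1/2}$. Pushing forward by $f_N$ does not increase this norm.
\end{proof}

\begin{rem}\label{RemFinite}
This proof and that of Lemma \ref{LemCoupling} only need $\eta^\alpha+\eta/\delta+1/(N\eta)=O(\delta)$, and $K$ at most a small power of $1/\delta$. If $r<\infty$, we may replace $\eta_n$ by $\delta_n^A$ with $A>r+2/\alpha$, which still gives a compactly supported law on $C^r$, and take $\delta^{A+1}\asymp1/N$. So for a prevalent $C^r$ expanding map there is $c>0$ such that $\sup_{k\le N^c}D_{N,k}\le N^{-c}$ for all large $N$.
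\end{rem}

\subsection{Basins of short cycles}

\begin{proof}[Proof of Proposition \ref{PropCycles}]
Choose $(1+\beta)/2<\beta_1<\theta<1$, and put $K=\lceil e^{L^{\beta_1}}\rceil$ and $n=\lfloor L^\theta\rfloor$. By Proposition \ref{PropForward}, $\E|\mathcal P_Q|\le K^{1/4}$. Fix all variables except the $\omega_{n,p}$. Fix a possible cycle $O$ of length at most $Q$, and condition on $O$ being a cycle of $f_N$. We show that its basin has more than $K^3$ points with conditional probability at most $K^{-1/2}$. Summing over $O$, the union of the basins then has at most $K^4$ points outside an event of probability $2K^{-1/4}$, which proves the proposition.

The conditioning involves the variables near $O$, so we first isolate the part of the basin that stays there. Let $m_0=O(n)$ satisfy $m_0\ge\ell$ and $\lambda^{1-m_0}\le\delta$. Set
\[
U=\{x\in\Sp:\ \dist(\bar f^tx,O)\le3\delta^{1/4}\text{ for }1\le t\le m_0\}.
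\]
By Lemma \ref{LemTrap} and expansion, $U$ is covered by $Q^C=\delta^{-o(1)}$ intervals of length $\delta$. So there is $\sigma\in[\delta^{1/4},2\delta^{1/4}]$ such that $|\dist(x,O)-\sigma|>\delta^{1/3}$ for all $x\in U$. Put
\[
U'=\{x\in U:\ \dist(\bar f^tx,O)\le\sigma-\tfrac12\delta^{1/3}\text{ for }1\le t\le\ell\},
\]
and let $R$ be the set of centres within $2\delta$ of $U'$. These objects depend only on $O$ and $\bar f$, and $|R|\le Q^C$.

Let $S$ be the set of grid points whose whole $f_N$-orbit stays within $\sigma$ of $O$. Orbits of $f_N$ and $\bar f$ stay within $C\Lambda^{m_0}\eta\le\delta$ of each other for $m_0$ steps. So $S\subset f_N^{-1}(S)\subset U$. By the choice of $\sigma$, the points of $S$ are within $\sigma-\delta^{1/3}$ of $O$. Therefore
\[
O\subset S\subset f_N^{-1}(S)\subset U'.
\]
In particular the variables of $R$ determine the conditioning event, $S$ and $f_N^{-1}(S)$. We fix these variables.

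Two $f_N$-orbits that stay within $C\delta^{1/8}$ for $m$ steps start within $C/N$ of each other. So Lemma \ref{LemTrap} gives $|f_N^{-1}(S)|\le d|S|\le CQ^{1+m/\ell}\le K^{1/3}$.

The basin of $O$ is contained in the union of $S$ and of the preimage trees of the points $z\in f_N^{-1}(S)\setminus S$. Such a point is at distance more than $\sigma$ from $O$. For $1\le t\le\ell$, the set $\bar f^t(R\cup\{z\})$ is within $\sigma-\frac12\delta^{1/3}+2\delta\Lambda^\ell$ of $O$. Hence \eqref{EqFar} holds. By Lemmas \ref{LemBranch} and \ref{LemCoupling}, outside an event of probability $C/K$, the tree of $z$ dies before depth $K$ and has at most $K^2$ points. A union bound over $z$ concludes.
\end{proof}

\section{Proof of Theorem \ref{ThB}}\label{SecEnd}

Choose $\beta<\beta_1<1$ and $(1+\beta_1)/2<\beta_2<\beta_3<1$, and set
\[
J=\lceil e^{L^{\beta_1}}\rceil,\qquad Q=\lceil e^{L^{\beta_2}}\rceil,\qquad K=\lceil e^{L^{\beta_3}}\rceil.
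\]
Proposition \ref{PropStat} and the Borel--Cantelli lemma settle the times $k\le K$ for all large $N$.

Let $\mathcal N$ be the set of large $N$ for which $|\mathcal B_J|\le\sqrt Q$ and the conclusions of Propositions \ref{PropStat} and \ref{PropCycles} hold. By Proposition \ref{PropForward} and Markov's inequality, $\Prb(N\notin\mathcal N)\le Q^{-1/4}$. This is summable along the powers of any integer $b\ge2$, and also against the weight $1/N$. So almost surely $\mathcal N$ contains all large powers of each $b$ and has density one.

Let $N\in\mathcal N$ and $k\ge K$. If $y\notin\mathcal P_Q$, the sets $f_N^{-k-i}(y)$, $0\le i<Q$, are disjoint. Hence
\[
1\ge\sum_{i<Q}\nu_{k+i}(\{y\})\ge Q\big(\nu_k(\{y\})-CQK^{-1/2}\big),
\]
and $\nu_k(\{y\})\le2/Q$. By Proposition \ref{PropCycles}, $\nu_k(\mathcal P_Q)\le N^{-1/2}$. Together these give $\nu_k(\mathcal B_J)\le3Q^{-1/2}$.

Now $\nu_k$ is within $CJK^{-1/2}$, in the norm $\|\cdot\|_1$, of
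\[
\frac1J\sum_{t<J}\nu_{k+t}=\int m_J(x)\,d\nu_k(x).
\]
By convexity,
\[
\dC(\nu_k,\SRB)\le CJK^{-1/2}+J^{-1/4}+3Q^{-1/2}\le2J^{-1/4}.
\]
Since $\dC(f^k_*\Leb,\SRB)\le Ce^{-cK}$, we get $D_{N,k}\le e^{-L^\beta}$.

Finally, all but $N^{o(1)}$ points $x$ reach a cycle of length greater than $Q$. For them, $\mu_N^x$ is the average of $m_J$ over this cycle, of which a proportion at most $Q^{-1/2}$ lies in $\mathcal B_J$. So $\dC(\mu_N^x,\SRB)\le2J^{-1/4}$. \qed

\begin{rem}\label{RemBaire}
Almost every map sends no grid point to a midpoint, so each $f_N$ is locally constant near it. The quantities $\chi$, $V_k$ and $f^k_*\Leb$ depend continuously on $f$, the last one uniformly in $k$. Hence the bounds on $D_{N,k}$ in both theorems, with their right sides doubled and for finitely many $N\in\mathcal N$, persist in a neighbourhood of such a map. These maps are dense. By Baire's theorem, a generic $C^r$ expanding map satisfies these bounds along a set of orders of upper density one.
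\end{rem}

\end{document}
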